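\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage[textwidth=16.45cm, textheight=21.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{exmp*}{Example}
\newtheorem*{remk*}{Remark}

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\ff{\mathbb{F}}
\def\oo{\mathcal{O}}
\def\uu{\mathcal{U}}
\def\pp{\mathfrak{p}}
\def\ord{{\rm ord}}
\def\SL{{\rm SL}}
\def\Gal{{\rm Gal}}
\def\Nr{{\rm Nr}}

\begin{document}

\title[MJD in $\zz{[Q_8 \times C_p]}$ and the remaining cases]{The Multiplicative Jordan Decomposition in Integral Group Rings: $Q_8 \times C_p$ and the Remaining Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be an odd prime. We prove that $\zz[Q_8 \times C_p]$ has the multiplicative Jordan decomposition property if and only if $p=5$ or the multiplicative order of $2$ modulo $p$ is not divisible by $4$. We also prove that the property fails for every nonabelian group $C_p \rtimes C_{q^k}$ whose center has order at least $3$. Together with earlier work, this completes the classification of the finite groups whose integral group rings have the property. The method also settles the remaining case of a conjecture of Jespers and Sun on the nilpotent decomposition property.
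\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $G$ be a finite group. Every $u \in \qq[G]$ is uniquely a sum $u = u_s + u_n$ of a semisimple element and a nilpotent element which commute. When $u$ is invertible, so is $u_s$, and $u = u_s u_u$ with $u_u = 1 + u_s^{-1}u_n$ unipotent. The ring $\zz[G]$ has the \emph{multiplicative Jordan decomposition property} (MJD) if $u_s, u_u \in \zz[G]$ for all $u$ in the unit group $\uu(\zz[G])$. It is equivalent to require $u_n \in \zz[G]$ for all such $u$, because $u_s = u(1-u^{-1}u_n)$ and $u^{-1}u_n$ is nilpotent.

In 1991, A.W. Hales and I.B.S. Passi \cite{HalPas} asked which groups have this property. Write $\ord_m(2)$ for the multiplicative order of $2$ modulo an odd number $m$. By a theorem of Hales, Passi and L.E. Wilson \cite[Theorem~29]{HalPasWil}, \cite{HalPasWil2}, a group $G$ for which $\zz[G]$ has MJD belongs to one of four families:
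\begin{itemize}
\item[(i)] abelian groups, and the groups $Q_8 \times E \times A$ with $E$ an elementary abelian $2$-group, $A$ abelian of odd order and $\ord_{|A|}(2)$ odd;
\item[(ii)] groups of order $2^a3^b$;
\item[(iii)] the groups $Q_8 \times C_p$ with $p \geq 5$ prime and $\ord_p(2)$ even;
\item[(iv)] the groups $C_p \rtimes \langle g \rangle$ with $p \geq 5$ prime, where $g$ has order $q^k$, $q \in \{2,3\}$, and $g^q$ centralizes $C_p$.
\end{itemize}
In family (i), $\qq[G]$ has no nonzero nilpotent elements, so MJD holds. Family (ii) is understood. The $2$-groups with MJD are those in (i) and a finite list of others, given in \cite{HalPasWil, HalPasWil2}; see also \cite{Liu}. C.-H. Liu and D.S. Passman proved that the nonabelian $3$-groups with MJD are the two of order $27$ \cite{LiuPas, LiuPas4}, and that exactly three nonabelian groups in (ii) of order divisible by $6$ have MJD, of orders $6$, $12$ and $24$ \cite{LiuPas2}.

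The other two families were only partly understood. In (iii), MJD was proved for $p=5$ by X.-L. Wang and Q.-X. Zhou \cite{WanZho}, and for $\ord_p(2) \equiv 2 \pmod 4$ by W. Kuo and W.-L. Sun \cite{KuoSun}. This left the primes $p>5$ with $4 \mid \ord_p(2)$. In (iv), many groups are treated in \cite{AroHalPas, LiuPas3, HalPas2}; in particular, Liu and Passman \cite{LiuPas3} showed that MJD fails for the nonabelian groups with $q=3$ and $p>7$. We refer to \cite{HalPas2} for a survey, and to \cite{JesSun, JanMar} for later accounts of the problem.

The purpose of this paper is to finish both families. For (iii), we show that the known sufficient conditions are also necessary.

\begin{thm}
\label{thmQ}
Let $p$ be an odd prime. Then $\zz[Q_8 \times C_p]$ has MJD if and only if $p = 5$ or $4 \nmid \ord_p(2)$.
\end{thm}

Thus MJD fails for $p = 13, 17, 29, 37, 41, 53, 61, 97, \ldots$. For (iv), a single argument covers the groups previously left open as well as many of those already excluded.

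\begin{thm}
\label{thmS}
Let $p$ and $q$ be primes and let $G = C_p \rtimes C_{q^k}$ be nonabelian, with $p \neq q$. If the center of $G$ has order at least $3$, then $\zz[G]$ does not have MJD.
\end{thm}

Combined with the work above, these theorems answer the question of Hales and Passi. We write $D_{2p}$ and $Q_{4p}$ for the dihedral and dicyclic groups of orders $2p$ and $4p$.

\begin{thm}
\label{thmAll}
Let $G$ be a finite group. Then $\zz[G]$ has MJD if and only if $G$ is one of the following:
\begin{itemize}
\item[(a)] a group in family \textup{(i)};
\item[(b)] a nonabelian group of order $27$, or one of the finitely many further $2$-groups listed in \cite{HalPasWil, HalPasWil2};
\item[(c)] $Q_8 \times C_p$, where $p$ is an odd prime with $p=5$ or $\ord_p(2) \equiv 2 \pmod 4$;
\item[(d)] $D_{2p}$ or $Q_{4p}$ for an odd prime $p$, or the nonabelian group $C_7 \rtimes C_3$.
\end{itemize}
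\end{thm}

The group $G$ has the \emph{nilpotent decomposition property} (ND) if $\alpha e \in \zz[G]$ whenever $\alpha \in \zz[G]$ is nilpotent and $e$ is a central idempotent of $\qq[G]$. This property follows from MJD \cite{HalPasWil}. It holds trivially if $\qq[G]$ has at most one \emph{matrix component}, that is, at most one simple component which is not a division ring. E. Jespers and Sun \cite{JesSun} conjectured the converse. G. Janssens and L. Margolis \cite{JanMar} found one counterexample and showed that there is no other, except possibly among the nonabelian groups $C_p \rtimes C_{q^k}$ with unfaithful action. We show that these groups give no further counterexample.

\begin{thm}
\label{thmND}
A finite group $G$ has ND if and only if $\qq[G]$ has at most one matrix component or $G \simeq \langle a, b \mid a^4 = b^8 = 1, \; b^{-1}ab = a^{-1} \rangle$.
\end{thm}

In Section~\ref{sec2}, we use cyclotomic units to solve the congruence $x^2+xy+y^2 \equiv 0 \pmod 2$ nontrivially with $1+2x$ and $1+2y$ units. No hypothesis on class numbers is needed. In Section~\ref{sec3}, we turn a solution into a unit of $\zz[Q_8 \times C_p]$ and prove Theorem~\ref{thmQ}. Section~\ref{sec4} describes the $q$-adic group ring of $C_p \rtimes C_{q^k}$. From this and strong approximation we obtain Theorems~\ref{thmS} and~\ref{thmAll} in Section~\ref{sec5}. Theorem~\ref{thmND} is proved in Section~\ref{sec6}, and Section~\ref{sec7} records the density of the primes in Theorem~\ref{thmQ}.

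\section{Units of $\zz[\varepsilon]$ Modulo $4$}
\label{sec2}

Throughout the paper, $p$ is an odd prime, $\varepsilon$ is a primitive $p$-th root of unity, and
$$K = \qq(\varepsilon), \qquad \oo = \zz[\varepsilon], \qquad \pp = (1-\varepsilon)\oo, \qquad B = \oo/2\oo.$$
Let $\Gamma = \Gal(K/\qq)$, and let $\sigma_j \in \Gamma$ send $\varepsilon$ to $\varepsilon^j$. Since $2$ is unramified in $K$, the ring $B$ is a product of finite fields. The group $\Gamma$ permutes the $\ff_2$-basis $\varepsilon, \ldots, \varepsilon^{p-1}$ of $B$ regularly, so its fixed ring is $\ff_2$. The fixed ring $B^+$ of $\sigma_{-1}$ has the basis
$$c_i = \varepsilon^i + \varepsilon^{-i}, \qquad 1 \leq i \leq (p-1)/2.$$
Hence $B^+$ is free of rank one over $\ff_2[\Gamma^+]$, where $\Gamma^+ = \Gamma/\langle \sigma_{-1} \rangle$. We use the notation $c_i$ for all $i$ prime to $p$.

Put $\uu_1(\oo) = \{\eta \in \uu(\oo) \mid \eta \equiv 1 \pmod{\pp}\}$. The rule $\psi(1+2x) = x \bmod 2$ defines a $\Gamma$-equivariant homomorphism from the group of units of $\oo$ congruent to $1$ modulo $2$ to the additive group of $B$. We are interested in the subgroup
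$$L = \{\psi(\eta) \mid \eta \in \uu_1(\oo), \; \eta \equiv 1 \pmod 2\} \subseteq B.$$
The element $c_1 = \varepsilon^{-1}(1+\varepsilon^2)$ is invertible. Let $\xi = c_1^{-1} \in B^+$, and let $M$ be the $\ff_2$-span of the elements $(\sigma_j - 1)\xi$. It is an $\ff_2[\Gamma^+]$-submodule of $B^+$.

\begin{lem}
\label{lemM}
We have $M \subseteq L$.
\end{lem}

\begin{proof}
Both $1+\varepsilon$ and $1+\varepsilon^2$ are units of $\oo$. So
$$\rho = \frac{1+\varepsilon^2}{(1+\varepsilon)^2} = 1 - \frac{2\varepsilon}{(1+\varepsilon)^2}$$
is a unit, and $\psi(\rho) = \varepsilon/(1+\varepsilon^2) = \xi$. As $\Gamma$ acts trivially on $\oo/\pp$, the unit $\sigma_j(\rho)/\rho$ lies in $\uu_1(\oo)$. Its image under $\psi$ is $(\sigma_j-1)\xi$.
\end{proof}

The next lemma is where the prime $5$ is singled out.

\begin{lem}
\label{lemMove}
Suppose that $p>5$ and $m^2 \equiv -1 \pmod p$. Then $(\sigma_m - 1)M \neq 0$.
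\end{lem}

\begin{proof}
Otherwise $(\sigma_j-1)(\sigma_m-1)\xi = 0$ for all $j$, so $(\sigma_m-1)\xi = c_1^{-1} + c_m^{-1}$ lies in $\ff_2$. It is not $0$, because $m \not\equiv \pm 1 \pmod p$. So it is $1$, and
$$c_1 + c_m = c_1c_m = c_{m+1} + c_{m-1}.$$
All four indices are prime to $p$, and the basis element $c_1$ does not cancel on the left. Hence $m+1$ or $m-1$ is congruent to $\pm 1$, which gives $m \equiv \pm 2 \pmod p$. Then $4 \equiv -1 \pmod p$, contrary to $p>5$.
\end{proof}

\begin{prop}
\label{propOmega}
Suppose that $p>5$ and $4 \mid \ord_p(2)$. Then there are $\omega \in B$ and $0 \neq \bar{x} \in B$ such that
$$\omega^2+\omega+1 = 0 \quad \text{and} \quad \bar{x}, \; \omega \bar{x} \in L.$$
\end{prop}

\begin{proof}
We have $p \equiv 1 \pmod 4$. Write $\Gamma^+ = \langle \gamma \rangle \times H$, where $H$ has odd order and the order $d \geq 2$ of $\gamma$ is a power of $2$. Let $K_0$ be the fixed field of $H$ in $\qq(\varepsilon+\varepsilon^{-1})$. The order of $\sigma_2$ in $\Gamma^+$ is the even number $\ord_p(2)/2$, so its order in $\Gamma^+/H = \Gal(K_0/\qq)$ is also even. Thus every prime of $K_0$ over $2$ has even residue degree, and $\oo_{K_0}/2\oo_{K_0}$ is a product of fields containing $\ff_4$. This gives an $H$-invariant element $\omega \in B^+$ with $\omega^2+\omega+1=0$. Multiplication by $\omega$ is an $\ff_2[H]$-linear bijection of $B^+$.

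Let $m^2 \equiv -1 \pmod p$. Then $\sigma_m$ is the involution of $\Gamma^+$, and with $T = \gamma-1$ we have $\sigma_m - 1 = T^{d/2}$ in $\ff_2[\Gamma^+]$. By Lemma~\ref{lemMove}, some primitive idempotent $e$ of the semisimple algebra $\ff_2[H]$ satisfies $T^{d/2}eM \neq 0$. Now $eB^+$ is free of rank one over
$$e\,\ff_2[\Gamma^+] \simeq \kappa[T]/(T^d),$$
where $\kappa = e\,\ff_2[H]$ is a field. Its submodules are therefore the $T^ieB^+$. So $eM = T^ieB^+$ with $i<d/2$, and
$$\dim_{\ff_2} eM > \tfrac{1}{2} \dim_{\ff_2} eB^+.$$
The subspaces $eM$ and $\omega^{-1}eM$ of $eB^+$ must then have a nonzero common element $\bar{x}$. By Lemma~\ref{lemM}, both $\bar{x}$ and $\omega\bar{x}$ lie in $L$.
\end{proof}

\begin{exmp*}
For $p=13$ one finds $\xi = c_2+c_3+c_6$, and $M$ consists of all sums of an even number of the $c_i$. We may take $\omega = c_1+c_3+c_4$ and $\bar{x} = c_1+c_3$, since $\omega\bar{x} = c_1+c_2+c_3+c_5$.
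\end{exmp*}

\section{Non-semisimple Units and the Proof of Theorem~\ref{thmQ}}
\label{sec3}

In this section $G = Q_8 \times C_p$, where $C_p = \langle t \rangle$ and $Q_8$ has the usual generators $a$, $b$. We set $c = ab$ and $z = a^2$. The four characters of $Q_8$ attach four units of $\zz[C_p]$ to each unit of $\zz[G]$. These were used in \cite{WanZho} and \cite{KuoSun}, and the congruence $x^2+xy+y^2 \equiv 0 \pmod 2$ appears in \cite{KuoSun} as a necessary condition on a non-semisimple unit. We go in the opposite direction and build the unit from a solution of the congruence.

First we need an isotropic vector with a prescribed reduction.

\begin{lem}
\label{lemIso}
Suppose that $\ord_p(2)$ is even. Let $\omega, \bar{x} \in B$ with $\omega^2+\omega+1=0$. Then there is $(X,Y,Z) \in \pp \times \pp \times \pp$ with $X^2+Y^2+Z^2=0$ whose image in $B^3$ is $(\bar{x}, \, \omega\bar{x}, \, \bar{x}+\omega\bar{x})$.
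\end{lem}

\begin{proof}
Since $\ord_p(2)$ is even, $1+r^2+s^2=0$ for some $r,s \in \oo$; see \cite[p.~153]{GiaSeh}. As $B$ is reduced, $s \equiv 1+r \pmod 2$. Hence $s^2 \equiv (1+r)^2 \pmod 4$, and so $1+r+r^2 \equiv 0 \pmod 2$. Put
$$\mathbf{v}_1 = (1,r,s), \qquad \mathbf{v}_2 = (1,s,r), \qquad \mathbf{v}_3 = (r+s,-1,-1).$$
Modulo a prime $\mathfrak{q}$ of $\oo$ over $2$, the two roots of $T^2+T+1$ are $r$ and $s$. So $(1,\omega,1+\omega)$ is congruent modulo $\mathfrak{q}$ to exactly one of $\mathbf{v}_1$ and $\mathbf{v}_2$. Choose $\lambda \in \oo \setminus \{0\}$ with $\lambda \equiv 1 \pmod{\mathfrak{q}}$ at the primes of the first kind and $\lambda \equiv 2 \pmod{\mathfrak{q}^2}$ at those of the second kind. Then
$$\mathbf{v} = \lambda \mathbf{v}_1 - \frac{2}{\lambda}\mathbf{v}_2 + 2\mathbf{v}_3$$
is integral at each $\mathfrak{q}$ and congruent to $(1,\omega,1+\omega)$ there. For the standard bilinear form,
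$$\mathbf{v}_1 \cdot \mathbf{v}_1 = \mathbf{v}_2 \cdot \mathbf{v}_2 = \mathbf{v}_1 \cdot \mathbf{v}_3 = \mathbf{v}_2 \cdot \mathbf{v}_3 = 0, \qquad \mathbf{v}_1 \cdot \mathbf{v}_2 = \mathbf{v}_3 \cdot \mathbf{v}_3 = 1+2rs.$$
Therefore $\mathbf{v} \cdot \mathbf{v} = 0$. It remains to multiply $\mathbf{v}$ by an odd integer clearing its denominators, by $p$, and by a lift of $\bar{x}$ to $\oo$.
\end{proof}

Let $R = \zz[C_p]$ and $I = (1-t)R$. The homomorphism $t \mapsto \varepsilon$ maps $I$ bijectively onto $\pp$, and $2I$ onto $2\pp = \pp \cap 2\oo$. In particular, it maps $1+I$ bijectively and multiplicatively onto $1+\pp$. So every element of $\uu_1(\oo)$ has a unique lift to $1+I$, and this lift is a unit of $R$.

\begin{prop}
\label{propUnit}
Let $x,y,X,Y,Z \in R$. Suppose that $v = 1+2x$ and $w = 1+2y$ are units of $R$, that $X^2+Y^2+Z^2 = 0$, and that
$$x^2+xy+y^2 \equiv 0, \quad X \equiv x, \quad Y \equiv y, \quad Z \equiv x+y \pmod{2R}.$$
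Then there is $u \in \uu(\zz[G])$ with $u_n = (Xa+Yb+Zc)\frac{1-z}{2}$.
\end{prop}

\begin{proof}
Define elements of $\qq[C_p]$ by
\begin{align*}
4F_1 &= (vw)^{-1} + v + w + 1, & 4F_a &= (vw)^{-1} - v + w - 1,\\
4F_b &= (vw)^{-1} + v - w - 1, & 4F_c &= (vw)^{-1} - v - w + 1.
\end{align*}
Modulo $8R$ we have
$$(vw)^{-1} \equiv (1-2x+4x^2)(1-2y+4y^2) \equiv 1-2x-2y+4(x^2+xy+y^2) \equiv 1-2x-2y.$$
So $4F_1$, $4F_a$, $4F_b$, $4F_c$ are congruent modulo $8R$ to $4$, $-4x$, $-4y$, $-4(x+y)$. Thus the $F_g$ lie in $R$, and
$$(F_1,F_a,F_b,F_c) \equiv (1,X,Y,Z) \pmod{2R}.$$
Put $W = F_1+F_aa+F_bb+F_cc$ and $\nu = (Xa+Yb+Zc)\frac{1-z}{2}$. The last congruence shows that
$$u = W\,\frac{1+z}{2} + \frac{1-z}{2} + \nu$$
belongs to $\zz[G]$.

The characters sending $(a,b)$ to $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$ identify $\qq[G]\frac{1+z}{2}$ with $\qq[C_p]^4$. They send $W$ to the unit $((vw)^{-1},w,v,1)$ of $R^4$. In $\qq[G]\frac{1-z}{2}$, the images of $a,b,c$ anticommute and have square $-1$. Hence $\nu^2 = -(X^2+Y^2+Z^2)\frac{1-z}{2} = 0$. It follows that $u$ is a unit of the order $\Lambda = R^4 \times \zz[G]\frac{1-z}{2}$, which contains $\zz[G]$. Then $u\zz[G] \subseteq \zz[G]$ are lattices of the same index in $\Lambda$, so $u \in \uu(\zz[G])$. Finally, $u-\nu$ is central in $\qq[G]$, hence semisimple. Therefore $u_n = \nu$.
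\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmQ}]
If $\ord_p(2)$ is odd, then $G$ is in family (i). If $\ord_p(2) \equiv 2 \pmod 4$, then MJD holds by \cite[Theorem~1.1]{KuoSun}, and if $p=5$ it holds by \cite{WanZho}.

Now let $p>5$ and $4 \mid \ord_p(2)$, and take $\omega$ and $\bar{x}$ from Proposition~\ref{propOmega}. If $1+2x_0 \in \uu_1(\oo)$ with $x_0 \in \oo$, then $x_0 \in \pp$. So there are $x,y \in I$ with images $\bar{x}$, $\omega\bar{x}$ in $B$ such that $1+2x$ and $1+2y$ are units of $R$. Lift the triple of Lemma~\ref{lemIso} to elements $X,Y,Z$ of $I$. Since $I$ maps bijectively to $\pp$ and $I/2I$ injects into $B$, all hypotheses of Proposition~\ref{propUnit} hold. Moreover, $X \notin 2R$ because $\bar{x} \neq 0$. The resulting unit has $u_n \notin \zz[G]$.
\end{proof}

\section{The Group Ring of $C_p \rtimes C_{q^k}$}
\label{sec4}

In this section and the next two, unless we are discussing an arbitrary group, $G = \langle t \rangle \rtimes \langle g \rangle$ is nonabelian, $t$ has order $p$, and $g$ has order $q^k$ for a prime $q \neq p$. Let $n>1$ be the order of the automorphism of $\langle t \rangle$ induced by $g$. The center of $G$ is generated by $h = g^n$, and we write $N = q^l$ for its order. Let $\sigma \in \Gamma$ correspond to the automorphism $t \mapsto gtg^{-1}$, and let $F$ be its fixed field in $K$.

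Consider the central idempotent $f = 1 - \frac{1}{p}\sum_{i=0}^{p-1} t^i$. The algebra $\qq[G](1-f)$ is commutative. Identifying $tf$ with $\varepsilon$, we have
$$\zz[G]f = \bigoplus_{i=0}^{n-1} \oo[\langle h \rangle]\, g^i, \qquad g\alpha = \sigma(\alpha)g, \qquad g^n = h,$$
where $\sigma$ acts on the group ring $\oo[\langle h \rangle]$ through the coefficients. The primitive idempotents of $\qq[\langle h \rangle]$ give a decomposition $f = e_0 + \cdots + e_l$ such that $\zeta_j = he_j$ is a primitive $q^j$-th root of unity. The component $A_j = \qq[G]e_j$ is the cyclic algebra $(K(\zeta_j)/F(\zeta_j), \sigma, \zeta_j)$. It is simple of degree $n$, with center $F_j = F(\zeta_j)$. In particular, $A_0 \simeq M_n(F)$. Put
$$\Lambda_0 = \zz[G]e_0 = \bigoplus_{i=0}^{n-1} \oo g^ie_0.$$

\begin{lem}
\label{lemDiv}
Let $\nu \in \Lambda_0 \setminus q\Lambda_0$ and $m \in \zz$. If $m\nu \in \zz[G]$, then $N \mid m$.
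\end{lem}

\begin{proof}
Since $h \cdot m\nu = m\nu$, we can write $m\nu = (1+h+\cdots+h^{N-1})\alpha$ with $\alpha \in \zz[G]$. Multiplying by $e_0$ gives $m\nu \in N\Lambda_0$. Some coordinate of $\nu$ in a $\zz$-basis of $\Lambda_0$ is prime to $q$, so $N \mid m$.
\end{proof}

Although the $A_j$ with $j \geq 1$ may be division rings, nilpotent elements of $\Lambda_0$ always lift $q$-adically. Here $\zz_\ell$ and $\qq_\ell$ denote the $\ell$-adic integers and numbers. Note that $f \in \zz_q[G]$.

\begin{lem}
\label{lemLift}
There is a homomorphism $\iota \colon \zz_q[G]e_0 \to \zz_q[G]f$ of $\oo_F \otimes \zz_q$-algebras such that $\iota(\alpha)e_0 = \alpha$ for all $\alpha$. If $E$ is a completion of $F_j$ at a prime over $q$, then $\alpha \mapsto \iota(\alpha)e_j$ induces an isomorphism
$$M_n(E) \simeq A_0 \otimes_F E \longrightarrow A_j \otimes_{F_j} E.$$
\end{lem}

\begin{proof}
Let $S = (\oo \otimes \zz_q)[\langle h \rangle]$ and $J = (h-1)S$. As $J^N \subseteq qS$, the ring $S$ is $J$-adically complete. Write $\Nr(\beta) = \prod_{i=0}^{n-1}\sigma^i(\beta)$ for $\beta \in S$. Let $\theta = -\sum_\tau \tau(\varepsilon)$, where $\tau$ runs over coset representatives of $\langle \sigma \rangle$ in $\Gamma$. Then $\sum_{i=0}^{n-1}\sigma^i(\theta) = 1$.

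We construct $\beta_m \in 1+J$ with $\Nr(\beta_m) \equiv h \pmod{J^m}$, starting from $\beta_1=1$. Given $\beta_m$, write $h\,\Nr(\beta_m)^{-1} = 1+\delta$. Then $\delta \in J^m$ is fixed by $\sigma$, so $\Nr(1+\theta\delta) \equiv 1+\delta \pmod{J^{m+1}}$, and we take $\beta_{m+1} = \beta_m(1+\theta\delta)$. The limit $\beta \in 1+J$ satisfies $\Nr(\beta) = h$.

The element $g' = \beta^{-1}g$ of $\zz_q[G]f$ satisfies $(g')^n = f$ and $g'e_0 = ge_0$, and $g'\alpha = \sigma(\alpha)g'$ for $\alpha \in \oo \otimes \zz_q$. Hence
$$\iota\Big(\sum_{i=0}^{n-1} \alpha_i g^ie_0\Big) = \sum_{i=0}^{n-1} \alpha_i (g')^i, \qquad \alpha_i \in \oo \otimes \zz_q,$$
is the required homomorphism. The induced map in the statement is a unital homomorphism between central simple $E$-algebras of degree $n$, so it is an isomorphism.
\end{proof}

\section{Strong Approximation and the Proofs of Theorems~\ref{thmS} and~\ref{thmAll}}
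\label{sec5}

For a semisimple algebra $A$, let $\SL_1(A)$ be the group of elements having reduced norm $1$ in every simple component. We use the following case of the strong approximation theorem of Eichler and Kneser. Its use for lifting units from a quotient of an order is classical in the theory of locally free modules.

\begin{thm}[{see \cite[Theorem~7.12]{PlaRap}}]
\label{thmSA}
Let $A$ be a finite dimensional semisimple $\qq$-algebra whose simple components have totally imaginary centers, and let $\Lambda$ be an order in $A$. For each prime $\ell$, let $\Omega_\ell$ be a nonempty open subset of $\SL_1(A \otimes \qq_\ell)$. Suppose that $\Omega_\ell = \SL_1(A \otimes \qq_\ell) \cap (\Lambda \otimes \zz_\ell)$ for all but finitely many $\ell$. Then some $y \in \SL_1(A)$ lies in every $\Omega_\ell$.
\end{thm}

The components $A_j$ need not be matrix rings for this theorem to apply. We need only avoid $A_1$ when $q=2$, since it may be a totally definite quaternion algebra.

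\begin{proof}[Proof of Theorem~\ref{thmS}]
We have $N \geq 3$. Let $e$ be the sum of those $e_j$ for which $q^j \geq 3$, and let $A = \qq[G]e$. The center $F_j$ of each component of $A$ is totally imaginary. Put $P(T) = 1+T$ if $q=2$, and $P(T) = 1$ otherwise. In both cases,
$$P(h)f = P(1)e_0 + P(h)e \quad \text{and} \quad N \nmid P(1).$$
Choose a nonzero $\nu \in A_0 \simeq M_n(F)$ with $\nu^2=0$. After scaling by a rational number, we may assume that $\nu \in p\Lambda_0$ and $\nu \notin q\Lambda_0$. Since $pNe_0 \in \zz[G]$, we have $\nu \in \zz_\ell[G]$ for all primes $\ell \neq q$. For each prime $\ell$, define the open set
$$\Omega_\ell = \{y \in \SL_1(A \otimes \qq_\ell) \mid 1-e+P(1)\nu+y \in \zz_\ell[G]\}.$$
If $\ell \neq q$, then $e \in \Omega_\ell$. If $\ell \nmid pq$, then $e \in \zz_\ell[G]$, so $\Omega_\ell = \SL_1(A \otimes \qq_\ell) \cap \zz_\ell[G]e$. For $\ell=q$, take $y = e+P(h)\iota(\nu)e$. This is a unipotent element of $A \otimes \qq_q$, so it has reduced norm $1$, and
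$$1-e+P(1)\nu+y = 1+P(h)\iota(\nu) \in \zz_q[G].$$
Thus every $\Omega_\ell$ is nonempty.

Fix a prime $\ell_0 \nmid pq$. The elements whose reduced characteristic polynomials are separable form a nonempty Zariski open subset of the connected algebraic group $\SL_1(A)$. They are therefore open and dense in $\SL_1(A \otimes \qq_{\ell_0})$, and we replace $\Omega_{\ell_0}$ by its intersection with this set. Theorem~\ref{thmSA} now gives a semisimple $y \in \SL_1(A)$ such that
$$u = 1-e+P(1)\nu+y$$
lies in $\zz_\ell[G]$ for all $\ell$. Hence $u \in \zz[G]$. The reduced norm of $u$ is $1$ in every component of $\qq[G]$, so left multiplication by $u$ has determinant $1$, and $u \in \uu(\zz[G])$.

The element $1-e+y$ is semisimple and acts as the identity on $A_0$. It follows that $u_n = P(1)\nu$. By Lemma~\ref{lemDiv}, $u_n \notin \zz[G]$.
\end{proof}

The positive cases in family (iv) are known; see \cite{AroHalPas, LiuPas3, HalPas2}. We include a short proof for completeness.

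\begin{prop}
\label{propPos}
If $G$ is $D_{2p}$, $Q_{4p}$ or $C_7 \rtimes C_3$, then $\zz[G]$ has MJD.
\end{prop}

\begin{proof}
Here $n \in \{2,3\}$. We have $N=1$, except for $Q_{4p}$, where $N=2$ and $A_1$ is a totally definite quaternion algebra. So $A_0$ is the only matrix component. Let $u$ be a unit with $u_n \neq 0$. Then $u_n \in A_0$, and the reduced characteristic polynomial $\chi$ of $ue_0$ has a repeated root. Since $n \leq 3$, all roots of $\chi$ lie in $F$, and they are units of $\oo_F$. We may multiply $u$ by any central unit of $\zz[G]$, as this multiplies $u_n$ by the same unit.

By Higman's theorem, the group rings of $C_2$, $C_3$ and $C_4$ have only trivial units. So $u \equiv \pm g^i$ modulo $(1-t)\zz[G]$ for some $i$. The standard embedding $\Lambda_0 \to M_n(\oo)$ sends $\varepsilon$ to a diagonal matrix of its conjugates and $ge_0$ to the permutation matrix $C$ of an $n$-cycle. Thus $\chi$ is congruent modulo $\pp$ to the characteristic polynomial of $\pm C^i$, which is separable modulo $\pp$ unless $n \mid i$. Hence $g^i$ is central, and we may assume that $u \in 1+(1-t)\zz[G]$.

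Now all roots of $\chi$ lie in $\uu_1(\oo) \cap F$. For $C_7 \rtimes C_3$ we have $F = \qq(\sqrt{-7})$, so they are all $1$. For $n=2$ there is just one root. Its lift to $1+I$ is fixed by conjugation by $g$, hence is a central unit, and we divide $u$ by it. In every case we have arranged that $u \in 1+(1-t)\zz[G]$ and $u_n = (u-1)e_0$. If $N=1$, then $e_0=f$ and $u_n = u-1 \in \zz[G]$.

Let $G = Q_{4p}$, and write $ue_j = (\alpha_j+\beta_jg)e_j$ with $\alpha_j,\beta_j \in \oo$ for $j=0,1$. Then $\alpha_j-1, \beta_j \in \pp$, and $(\alpha_0,\beta_0) \equiv (\alpha_1,\beta_1) \pmod 2$. The reduced norm $\alpha_1\overline{\alpha_1}+\beta_1\overline{\beta_1}$ of $ue_1$ is a totally positive unit. Taking the product over the real embeddings of $F$, we get
$$1 \geq N_{K/\qq}(\alpha_1) + N_{K/\qq}(\beta_1).$$
Since $\alpha_1 \neq 0$, this forces $\beta_1=0$, so $\beta_0 \in 2\pp$. From $u_n^2=0$ we get $(\alpha_0-1)^2+\beta_0\overline{\beta_0}=0$, so $\alpha_0-1 \in 2\pp$ as well. Thus $u_n = 2\gamma e_0$ for some $\gamma \in (1-t)\zz[G]$, that is, $u_n = \gamma(1+h) \in \zz[G]$.
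\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAll}]
The groups in (a) and (b) have MJD by the results recalled in Section~\ref{sec1}. Those in (c) and (d) have it by Theorem~\ref{thmQ} and Proposition~\ref{propPos}.

Conversely, suppose that $\zz[G]$ has MJD and that $G$ is not in family (i). If $G$ is a $2$-group or a $3$-group, it appears in (b) by \cite{HalPasWil, HalPasWil2, LiuPas4}. If $G$ is any other group in family (ii), it is one of the three groups of \cite{LiuPas2}. These must be $D_6$, $Q_{12}$ and $Q_8 \times C_3$, since all three have MJD. If $G$ is in family (iii), it appears in (c) by Theorem~\ref{thmQ}. Finally, let $G$ be in family (iv). Its center has order $q^{k-1}$, so $q^{k-1} \leq 2$ by Theorem~\ref{thmS}. Hence $G$ is $D_{2p}$, $Q_{4p}$ or $C_p \rtimes C_3$. In the last case $3 \mid p-1$, and $p>7$ is excluded by \cite{LiuPas3}.
\end{proof}

\section{The Nilpotent Decomposition Property}
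\label{sec6}

We keep the notation of Section~\ref{sec4}. The \emph{rank} of an element of a central simple algebra means its rank as a matrix over any splitting field.

\begin{prop}
\label{propND}
If $A_j$ is not a division ring for some $j \geq 1$, then $G$ does not have ND.
\end{prop}

\begin{proof}
Choose a nonzero $\alpha \in A_j$ with $\alpha^2=0$. Its rank is at most $n/2$, so $A_0 \simeq M_n(F)$ contains an element $\nu$ of the same rank with $\nu^2=0$. Scale $\nu$ so that $\nu \in \Lambda_0 \setminus q\Lambda_0$. Let $P(T)$ be the product of the cyclotomic polynomials $\Phi_{q^i}(T)$ with $1 \leq i \leq l$ and $i \neq j$. Then $P(1) = N/q$, and
$$P(h)\iota(\nu) = P(1)\nu + \beta \in \zz_q[G], \qquad \text{where } \beta = P(\zeta_j)\iota(\nu)e_j.$$
Note that $P(\zeta_j)$ is a nonzero element of $F_j$. By Lemma~\ref{lemLift}, $A_j \otimes \qq_q$ is a product of algebras $M_n(E)$, in each of which $\alpha$ and $\beta$ have square zero and the same rank. Hence $\beta = \gamma\alpha\gamma^{-1}$ for some unit $\gamma$ of $A_j \otimes \qq_q$.

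Since $A_j$ is dense in $A_j \otimes \qq_q$, we can choose a unit $\gamma'$ of $A_j$ so close to $\gamma$ that $\alpha' = \gamma'\alpha(\gamma')^{-1}$ satisfies $\alpha'-\beta \in \zz_q[G]$. Then $P(1)\nu+\alpha'$ is a nilpotent element of $\qq[G] \cap \zz_q[G]$. For a suitable integer $m$ prime to $q$, the nilpotent element $\eta = m(P(1)\nu+\alpha')$ lies in $\zz[G]$. But $\eta e_0 = m(N/q)\nu \notin \zz[G]$ by Lemma~\ref{lemDiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmND}]
Janssens and Margolis \cite{JanMar} prove the statement for every finite group other than the groups $C_p \rtimes C_{q^k}$ in which the action is nontrivial and not faithful. Let $G$ be one of those. If $\qq[G]$ has at most one matrix component, then $G$ has ND. Otherwise some $A_j$ with $j \geq 1$ is a matrix component, and ND fails by Proposition~\ref{propND}.
\end{proof}

\begin{remk*}
Theorem~\ref{thmS} does not follow from Theorem~\ref{thmND}. Take $G = C_5 \rtimes C_8$ with $g$ inverting $t$. Then $A_1$ is totally definite. At a prime of $F_2 = \qq(\sqrt{5},\sqrt{-1})$ over $5$, the extension $K(\zeta_2)/F_2$ is ramified and $\zeta_2 = \sqrt{-1}$ is a nonsquare in the residue field $\ff_5$. So $\zeta_2$ is not a norm, and $A_2$ is also a division ring. Thus $G$ has ND, while $\zz[G]$ does not have MJD.
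\end{remk*}

\section{The Density of Primes}
\label{sec7}

The primes $p$ with $\ord_p(2)$ odd have density $7/24$ by a theorem of Hasse \cite{Has}. Those with $\ord_p(2) \equiv 2 \pmod 4$ also have density $7/24$, as computed in \cite[Section~6]{KuoSun}. Theorem~\ref{thmQ} therefore gives the exact proportion.

\begin{cor}
The set of primes $p$ for which $\zz[Q_8 \times C_p]$ has MJD has density $7/12$. In particular, MJD fails for a set of primes of density $5/12$.
\end{cor}

\end{document}
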